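\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thmMain}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\mfb}{\mathfrak b}
\newcommand{\mfd}{\mathfrak d}
\newcommand{\hook}{\upharpoonright}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Hull}{Hull}

\title{Eventual Capture at and below a Measurable Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

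\begin{document}

\begin{abstract}
Benhamou and Switzer proved that $\mfb_\kappa(\in^*)=\kappa^+$ and $\mfd_\kappa(\in^*)=2^\kappa$ when $\kappa$ is measurable. We extend the first equality to slaloms of every width, provided there is no inner model with a proper class of strong cardinals and a proper class of Woodin cardinals. This refutes their conjecture that $\mfb_{\id^+}(\in^*)>\kappa^+$ at a measurable has the strength of $o(\kappa)=\kappa^{++}$. We also show in $\mathsf{ZFC}$ that ineffability suffices for both equalities. This is optimal: no $\Pi^1_2$ consequence of measurability suffices, and at a completely ineffable cardinal the cardinals for wider slaloms can take any regular value between $\kappa^+$ and $2^\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

A slalom eventually captures a function if it contains almost all of its values. By a theorem of Bartoszy\'nski \cite{Ba}, on $\omega$ the bounding and dominating numbers of this relation are the additivity and the cofinality of the null ideal, whatever the width of the slaloms. Brendle, Brooke-Taylor, Friedman and Montoya \cite{BBFM} introduced the analogues $\mfb_h(\in^*)$ and $\mfd_h(\in^*)$ at an inaccessible $\kappa$, and found that there the width $h$ matters. For further work at inaccessible cardinals see van der Vlugt \cite{vdV} and Ros{\l}anowski \cite{Ro}.

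Benhamou and Switzer \cite{BS} discovered that large cardinals constrain these invariants. Their main theorem says that at a measurable cardinal $\kappa$,
$$\mfb_\kappa(\in^*)=\kappa^+\qquad\text{and}\qquad\mfd_\kappa(\in^*)=\mfd_{\id^+}(\in^*)=2^\kappa.$$
They also proved that $\mfb_{\id^{+\xi}}(\in^*)\leq\kappa^{+\xi+1}$ at a measurable, and derived $\mfb_\kappa(\in^*)=\kappa^+$ from complete ineffability. In the other direction, they forced $\mfb_{\id^+}(\in^*)>\kappa^+$ at a measurable starting from a supercompact cardinal. They conjectured that the exact strength of this is $o(\kappa)=\kappa^{++}$ \cite[Remark 4.24]{BS}.

Our main result shows that, unless much larger cardinals exist in an inner model, the bounding half of their theorem holds for all widths and even for partial slaloms.

\begin{thmMain}
Assume that there is no inner model with a proper class of strong cardinals and a proper class of Woodin cardinals. If $\kappa$ is measurable, then for every width $h$,
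$$\mfb_h(\in^*)=\mfb_h(\in^{cl})=\mfb_h(\mathrm p{\in^*})=\kappa^+.$$
\end{thmMain}

So the conjecture is false. The particular inner model hypothesis reflects only what is known about the iterability of $K^c$. The argument itself reaches a superstrong cardinal:

\begin{thmMain}
Let $U$ be a normal measure on $\kappa$, and suppose that $\mfb_h(\mathrm p{\in^*})>\kappa^+$ for some $h$. Then every weakly iterable premouse of height $\kappa$ which computes $\alpha^+$ correctly for $U$-almost all $\alpha$ has a superstrong cardinal.
\end{thmMain}

The ordinary bounding number behaves quite differently. Benhamou and Ben-Neria obtained $\mathfrak s_\kappa>\kappa^+$ at a measurable from $o(\kappa)=\kappa^{++}+1$ (see \cite[\S1]{BS}), and $\mathfrak s_\kappa\leq\mfb_\kappa$ by Raghavan and Shelah \cite{RS}.

Our proof starts from the observation in \cite[\S6]{BS} that slaloms give ultrapowers a covering property. We play this against the fine structure of collapsing levels, using methods from the construction of $\square_\kappa$ by Jensen and by Schimmerling and Zeman \cite{SZ}. Earlier lower bounds at the same level, obtained from failures of square, appear in \cite{ANS,JSSS}.

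We also weaken the hypothesis of the theorem of Benhamou and Switzer.

\begin{thmMain}
If $\kappa$ is ineffable, then $\mfb_\kappa(\in^*)=\kappa^+$ and $\mfd_\kappa(\in^*)=2^\kappa$. The same holds for $\in^{cl}$.
\end{thmMain}

This is a short application of the argument by which Jensen and Kunen \cite{JK} ruled out slim Kurepa trees at ineffable cardinals. Ineffability is a $\Pi^1_3$ property, and the next theorem shows that neither this complexity nor the width can be improved.

\begin{thmMain}
Let $\kappa$ be supercompact and $\kappa<\lambda=\cf(\lambda)\leq\mu=\mu^\kappa$. Each of the following can be forced together with $2^\kappa=\mu$.
\begin{enumerate}
\item $\mfb_\kappa(\in^*)=\mfd_\kappa(\in^*)=\lambda$, and $\kappa$ has every $\Pi^1_2$ property that provably follows from measurability. In particular $\kappa$ is Ramsey, almost ineffable and subtle.
\item $\mfb_h(\in^*)=\mfd_h(\in^*)=\lambda$ for every $h\geq\id^+$, and $\kappa$ is completely ineffable.
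\end{enumerate}
\end{thmMain}

The last two theorems answer Questions 3.12, 3.13 and 4.16(1) of \cite{BS}. We do not determine the exact consistency strength of $\mfb_{\id^+}(\in^*)>\kappa^+$ at a measurable; see Question~\ref{q:strength}.

After fixing notation in \S\ref{sec:prelim}, we treat ineffable cardinals in \S\ref{sec:ineff} and the forcing constructions in \S\ref{sec:forcing}. The first two theorems are proved in \S\ref{sec:inner}, which can be read directly after \S\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\kappa$ is inaccessible. A \emph{width} is a function $h:\kappa\to\kappa$ whose values are infinite cardinals with $h(\alpha)\geq|\alpha|$. We write $\id$ for the least width and $\id^{+\xi}$ for $\alpha\mapsto\id(\alpha)^{+\xi}$.

\begin{definition}
A \emph{partial $h$-slalom} is a function $\varphi$ on an unbounded subset of $\kappa$ with $\varphi(\alpha)\subseteq\kappa$ and $|\varphi(\alpha)|\leq h(\alpha)$. It is an \emph{$h$-slalom} if its domain is $\kappa$. For $f\in\kappa^\kappa$, write $f\in^*\varphi$ if $f(\alpha)\in\varphi(\alpha)$ for all large enough $\alpha\in\dom(\varphi)$. Write $f\in^{cl}\varphi$ if $f(\alpha)\in\varphi(\alpha)$ on a club.
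\end{definition}

The cardinal $\mfb_h(\in^*)$ is the least size of a subset of $\kappa^\kappa$ that no single $h$-slalom captures in the sense of $\in^*$. Dually, $\mfd_h(\in^*)$ is the least number of $h$-slaloms needed to capture all of $\kappa^\kappa$. The cardinals $\mfb_h(\in^{cl})$ and $\mfd_h(\in^{cl})$ are defined in the same way, and $\mfb_h(\mathrm p{\in^*})$ is defined using partial slaloms. The subscript $\kappa$ stands for $\id$, so a $\kappa$-slalom is an $\id$-slalom. Increasing $h$ can only raise the bounding numbers and lower the dominating numbers.

\begin{fact}[{\cite{BBFM}, \cite[\S2]{BS}, \cite{CS}}]\label{fact:basic}
For every width $h$:
\begin{enumerate}
\item $\kappa^+\leq\mfb_h(\in^*)\leq\mfb_h(\in^{cl})\leq\mfb_h(\mathrm p{\in^*})\leq\mfb_\kappa$.
\item $\mfb_h(\in^{cl})\leq\mfd_h(\in^{cl})\leq\mfd_h(\in^*)\leq2^\kappa$.
\item Given fewer than $\mfb_\kappa$ many clubs in $\kappa$, some club is contained in each of them modulo a bounded set.
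\end{enumerate}
\end{fact}

Recall that $\kappa$ is \emph{ineffable} if for every sequence $\langle A_\alpha\mid\alpha<\kappa\rangle$ with $A_\alpha\subseteq\alpha$ there is $A\subseteq\kappa$ such that $\{\alpha\mid A\cap\alpha=A_\alpha\}$ is stationary. It is \emph{almost ineffable} if this set can always be made unbounded. It is \emph{completely ineffable} if there is a nonempty, upward closed family $\mathcal R$ of stationary sets such that for all $A\in\mathcal R$, every coloring $[A]^2\to2$ has a homogeneous set in $\mathcal R$. A \emph{$\Pi^1_2$ property} of $\kappa$ is one expressed by a $\Pi^1_2$ sentence over $V_\kappa$. Being Ramsey and being almost ineffable are examples.

\section{Localization at an ineffable cardinal}\label{sec:ineff}

Fix a bijection $c:V_\kappa\to\kappa$. For $X\subseteq\kappa$ let $f_X(\alpha)=c(X\cap\alpha)$. The proof of the following lemma is that of Jensen and Kunen \cite{JK}, with a slalom in place of a tree.

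\begin{lemma}\label{lem:JK}
Let $\kappa$ be ineffable and let $\varphi$ be a $\kappa$-slalom. Then $f_X\in^{cl}\varphi$ for at most $\kappa$ many $X\subseteq\kappa$.
\end{lemma}

\begin{proof}
For each infinite cardinal $\alpha<\kappa$, choose a list $\langle x^\alpha_i\mid i<\alpha\rangle$ of subsets of $\alpha$ that includes every $x\subseteq\alpha$ with $c(x)\in\varphi(\alpha)$. Using G\"odel pairing, put $A_\alpha=\{\langle i,\nu\rangle\mid\nu\in x_i^\alpha\}\subseteq\alpha$. There are $A\subseteq\kappa$ and a stationary set $T$ of cardinals such that $A\cap\alpha=A_\alpha$ for $\alpha\in T$. For $i<\kappa$ let $X_i=\{\nu\mid\langle i,\nu\rangle\in A\}$.

Suppose that $f_X\in^{cl}\varphi$. For stationarily many $\alpha\in T$ there is $i<\alpha$ with $X\cap\alpha=x^\alpha_i=X_i\cap\alpha$. By Fodor's lemma one $i$ works for unboundedly many $\alpha$, and then $X=X_i$.
\end{proof}

\begin{theorem}\label{thm:ineff}
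If $\kappa$ is ineffable, then
$$\mfb_\kappa(\in^*)=\mfb_\kappa(\in^{cl})=\kappa^+\qquad\text{and}\qquad\mfd_\kappa(\in^*)=\mfd_\kappa(\in^{cl})=2^\kappa.$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:JK}, no $\kappa$-slalom captures $f_X$ on a club for $\kappa^+$ many $X$. Hence $\mfb_\kappa(\in^{cl})\leq\kappa^+$. The lemma also gives $2^\kappa\leq\kappa\cdot\mfd_\kappa(\in^{cl})$. Fact~\ref{fact:basic} does the rest.
\end{proof}

\section{Localization forcing and hidden measurability}\label{sec:forcing}

We now show that Theorem~\ref{thm:ineff} is optimal. Localization forcing may destroy the measurability of $\kappa$, but we arrange that a further collapse restores it. Resurrecting a large cardinal in this way is an idea of Kunen \cite{Ku}. The master condition is adapted from \cite[\S4]{BS}.

\subsection{The iteration}
Fix $\varepsilon\in\{0,1\}$ and let $h=\id^{+\varepsilon}$. For inaccessible $\alpha\leq\kappa$ we use the localization forcing of \cite{BBFM}, with the strict order of \cite{BS}.

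A condition is a pair $(\sigma,F)$. The \emph{stem} $\sigma$ maps some $\beta<\alpha$ into $P(\alpha)$, with $|\sigma(\nu)|\leq h(\nu)$. The \emph{promise} $F$ is a set of at most $h(\beta)$ functions from $\alpha$ to $\alpha$. We let $(\sigma',F')<(\sigma,F)$ if $\sigma'$ properly extends $\sigma$, $F'\supseteq F$, and $f(\nu)\in\sigma'(\nu)$ for all $f\in F$ and $\nu\in\dom(\sigma')\setminus\dom(\sigma)$. The union of the stems in a generic filter is an $h$-slalom that eventually captures every ground model function.

Let $\mathbb L_{\alpha,\theta}$ be the ${<}\alpha$-support iteration of this forcing of length $\theta$. A condition of $\mathbb L_{\alpha,\theta}$ is \emph{determined} if its stems are check names, all of the same length. We recall the basic properties, for which see also \cite{BBFM,BS}.

\begin{lemma}\label{lem:iteration}
The forcing $\mathbb L_{\alpha,\theta}$ is ${<}\alpha$-closed and $\alpha^+$-c.c., and the determined conditions are dense. Suppose that $\alpha<\lambda=\cf(\lambda)\leq\mu=\mu^\alpha$ and $\theta=\mu+\lambda$. Then $\mathbb L_{\alpha,\theta}$ has a dense subset of size $\mu$. It forces $2^\alpha=\mu$, and $\mfb_{h'}(\in^*)=\mfd_{h'}(\in^*)=\lambda$ at $\alpha$ for every width $h'\geq h$.
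\end{lemma}

\begin{proof}
Along a strictly decreasing sequence of limit length $\rho<\alpha$ in one iterand, the union of the stems has some length $\beta\geq\rho$. The union of the promises then has size at most $h(\beta)$, so these unions form a lower bound. Thus the iterands and the iteration are ${<}\alpha$-closed.

Given $p_0$, choose $p_{n+1}\leq p_n$ which decides the stems of $p_n$ and forces its own stems to be longer than all of them. The coordinatewise union of the $p_n$ is a determined condition. Two determined conditions with the same stems on their common support are compatible, so the $\Delta$-system lemma gives the chain condition.

Counting nice names gives the size of the forcing and $2^\alpha\leq\mu$. Every iterand adds a new subset of $\alpha$, so $2^\alpha=\mu$. Any fewer than $\lambda$ functions appear at an intermediate stage and are captured by the next generic slalom. Hence $\mfb_h(\in^*)\geq\lambda$, and $\lambda$ cofinally placed generic slaloms witness $\mfd_h(\in^*)\leq\lambda$. Finally, $\mfb_h(\in^*)\leq\mfb_{h'}(\in^*)\leq\mfd_{h'}(\in^*)\leq\mfd_h(\in^*)$.
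\end{proof}

\subsection{Consistency results}
Let $\kappa$ be supercompact, let $\kappa<\lambda=\cf(\lambda)\leq\mu=\mu^\kappa$, and put $\theta=\mu+\lambda$. Fix a Laver function $\ell$ \cite{La}. Let $\mathbb P$ be the Easton support iteration of length $\kappa$ which forces at $\alpha$ with
$$\mathbb L_{\alpha,\ell(\alpha)}*\Col(\alpha^{+\varepsilon},\ell(\alpha))$$
when $\alpha$ is inaccessible, $\ell``\alpha\subseteq V_\alpha$ and $\ell(\alpha)$ is an ordinal above $\alpha$. All other stages are trivial. Let $G*g$ be generic for $\mathbb P*\mathbb L_{\kappa,\theta}$. For the standard facts on lifting embeddings used below, see \cite{Cu}.

\begin{lemma}\label{lem:resurrect}
In $V[G*g]$, the forcing $\Col(\kappa^{+\varepsilon},\theta)$ forces that $\kappa$ is measurable.
\end{lemma}

\begin{proof}
Let $H$ be generic for the collapse and let $\chi=(2^\mu)^V$. Take a $\chi$-supercompactness embedding $j:V\to M$ with $j(\ell)(\kappa)=\theta$. Then
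$$j(\mathbb P)=\mathbb P*\mathbb L_{\kappa,\theta}*\Col(\kappa^{+\varepsilon},\theta)*\mathbb P_{tail}.$$
The model $M[G*g*H]$ is closed under $\chi$-sequences in $V[G*g*H]$. Hence $\mathbb P_{tail}*j(\mathbb L_{\kappa,\theta}*\Col(\kappa^{+\varepsilon},\theta))$ is ${\leq}\chi$-closed in both. Force with $\mathbb P_{tail}$ and lift $j$ to $j:V[G]\to M[G']$.

We construct a master condition for $g$. Let $g_0$ be the set of members of $g$ that lie in a fixed dense set of $\mu$ many determined conditions. Then $j\hook g_0$ and $j\hook\theta$ belong to $M[G']$. Because of the collapse,
$$M[G']\models|g_0|\leq\kappa^{+\varepsilon}=j(h)(\kappa).$$
For $i<\theta$ let $\varphi_i$ be the $i$-th generic slalom. Let $\dot F_i$ name the union of the promises of $j(p)(j(i))$ for $p\in g_0$. Each of these promises has size less than $\kappa$, so $\dot F_i$ is forced to have size at most $j(h)(\kappa)$. Since $\varphi_i$ has length $\kappa$, we obtain a condition $q\in j(\mathbb L_{\kappa,\theta})$ with support $j``\theta$ by setting $q(j(i))=(\check\varphi_i,\dot F_i)$.

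We check by induction on the coordinates that $q\leq j(p)$ for all $p\in g_0$. The support of $j(p)$ is the pointwise image of that of $p$, and the stems are unchanged. Let $i$ be in the support of $p$, and let $\nu<\kappa$ be outside the domain of its stem. Choose $p'\leq p$ in $g_0$ whose stems are longer than $\nu$. Then $j(p')\hook j(i)$ forces that $f(\nu)\in\varphi_i(\nu)$ for every $f$ in the promise of $j(p)(j(i))$. By the induction hypothesis $q\hook j(i)$ forces this too, as required.

Force below $q$ and lift $j$ to $V[G*g]$. The set $j``H$ belongs to the target model and has size less than $j(\kappa)$, so its union is a master condition for the collapse. Force below it and lift $j$ to $V[G*g*H]$. This model has at most $\chi$ subsets of $\kappa$, and the lifting took place in a ${\leq}\chi$-closed extension of it. So the derived normal measure belongs to $V[G*g*H]$.
\end{proof}

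\begin{theorem}\label{thm:optimal}
In $V[G*g]$ we have $2^\kappa=\mu$, and $\mfb_{h'}(\in^*)=\mfd_{h'}(\in^*)=\lambda$ for every width $h'\geq\id^{+\varepsilon}$. Moreover:
\begin{enumerate}
\item If $\varepsilon=0$, then $\kappa$ has every $\Pi^1_2$ property that provably follows from measurability.
\item If $\varepsilon=1$, then $\kappa$ is completely ineffable.
\end{enumerate}
\end{theorem}

\begin{proof}
The forcing $\mathbb P$ has size $\kappa$ and keeps $\kappa$ inaccessible, so Lemma~\ref{lem:iteration} gives the values of the cardinals. Work in $V[G*g]$.

For (1), let the property be $\forall X\exists Y\,\psi(X,Y)$ with $\psi$ first order, and fix $X\subseteq V_\kappa$. The forcing $\Col(\kappa,\theta)$ does not change $V_\kappa$. By Lemma~\ref{lem:resurrect} it forces that there is a witness $Y$, together with Skolem functions for $\psi(X,Y)$. By ${<}\kappa$-closure we can build a decreasing $\kappa$-sequence of conditions deciding $Y$ and these functions at every point of $V_\kappa$. The decided values form a witness in $V[G*g]$.

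For (2), let $\dot U$ be a $\Col(\kappa^+,\theta)$-name for a normal measure on $\kappa$. Let $\mathcal R$ consist of the sets that some condition forces into $\dot U$. This is a nonempty, upward closed family of stationary sets. Suppose that $p\Vdash A\in\dot U$, and fix a coloring $[A]^2\to2$. Then $p$ forces that some member of $\dot U$ is homogeneous. The collapse adds no subsets of $\kappa$, so an extension of $p$ decides such a set, and this set is in $\mathcal R$.
\end{proof}

Taking $\lambda=\kappa^+<\mu$ in (2) gives $\mfd_{\id^+}(\in^*)<2^\kappa$ at a completely ineffable cardinal. Taking $\lambda$ large violates the bound $\mfb_{\id^{+\xi}}(\in^*)\leq\kappa^{+\xi+1}$ for any given $0<\xi<\kappa$. So these parts of \cite{BS} cannot be added to Theorem~\ref{thm:ineff}.

\section{Covering and inner models}\label{sec:inner}

Let $W$ be a premouse of height $\kappa$ and let $j:V\to M$ be the ultrapower by a normal measure. If $\mfb_h(\mathrm p{\in^*})>\kappa^+$, we shall find a cardinal $\delta>\kappa$ and a cofinal embedding of $j(W)$ cut at $\kappa^+$ into a level that stops short of $\delta^+$. We first show that such an embedding requires a superstrong cardinal.

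\subsection{Fine structural background}
Premice have Jensen indexing, and we use the $\Sigma^*$ fine structure of \cite{Ze}. We write $\rho^n_N$ for the projecta of $N$ and $p_N$ for its standard parameter. The uniform $\Sigma_1^{(n)}$ Skolem function is $\tilde h^{n+1}_N$, and $\Hull^{n+1}_N$ is the associated hull.

A premouse is \emph{weakly iterable} if every countable premouse that embeds elementarily into one of its levels is $(\omega_1,\omega_1+1)$-iterable. A premouse $Q$ with $\rho^{n+1}_Q=\delta<\rho^n_Q$ is \emph{pluripotent} if $n=0$ and $Q$ has a top extender with critical point below $\delta$.

\begin{fact}[Condensation; Jensen, see {\cite[Theorem 9.3.2]{Ze}}]\label{fact:cond}
Let $N$ be a sound, weakly iterable premouse and $P$ a premouse of the same type. Let $\sigma:P\to N$ be cardinal preserving and $\Sigma_0^{(n)}$-preserving, with $\sigma\hook\rho^{n+1}_P$ the identity. Then $P$ is solid and $p_P$ is universal. If moreover $P$ is sound, $\sigma$ has a critical point $\nu$, and $E^N_\nu=\emptyset$, then $P$ is a proper initial segment of $N$.
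\end{fact}

The other alternatives in the usual statement require that $P$ or $N$ be unsound, or that $E^N_\nu\neq\emptyset$.

\begin{fact}[Interpolation; {\cite[Lemma 3.6.10]{Ze}}, \cite{SZ}]\label{fact:interp}
Let $Q$ be a sound premouse with $\rho^{n+1}_Q=\delta<\rho^n_Q$ and $\gamma=\delta^{+Q}\in Q$. Let $X\prec Q$ have transitive collapse $\bar Q$, and suppose that $\beta=\sup(X\cap\gamma)<\gamma$. Then the uncollapsing map factors as
$$\bar Q\xrightarrow{\ \tilde\sigma\ }P\xrightarrow{\ \sigma\ }Q,$$
where $P$ is acceptable and both maps are cardinal preserving and $\Sigma_0^{(n)}$-preserving. The map $\tilde\sigma$ is cofinal in $\rho^n_P$, the critical point of $\sigma$ is $\beta=\delta^{+P}$, and $P=\Hull^{n+1}_P(\delta\cup\tilde\sigma(p_{\bar Q}))$. If $Q$ is not pluripotent, then $P$ is a premouse of the same type as $Q$.
\end{fact}

\begin{fact}[Andretta--Neeman--Steel \cite{ANS}, extending \cite{St}; see also \cite{JSSS}]\label{fact:Kc}
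Assume that there is no inner model with a proper class of strong cardinals and a proper class of Woodin cardinals. Let $U$ be a normal measure on $\kappa$. Then the $K^c$ construction up to $\kappa$ produces a weakly iterable premouse $W$ of height $\kappa$ with $\{\alpha<\kappa\mid\alpha^{+W}=\alpha^+\}\in U$.
\end{fact}

We also need a simple way to recognize superstrong cardinals.

\begin{lemma}\label{lem:ss}
Let $W$ be a premouse satisfying $\mathsf{ZFC}$ and let $\delta$ be inaccessible in $W$. Let $F$ be an extender on the sequence of $W$, with critical point $\mu$ and ultrapower map $\pi$, such that $\mu<\delta\leq\pi(\mu)$. If $\pi(f)(a)<\delta$ for all $a<\delta$ and all $f:\mu\to\mu$ in $W$, then $\mu$ is superstrong in $W$.

In particular, if $W$ has no superstrong cardinal and $\delta$ is the largest cardinal of $J^E_\beta$, then $E_\beta=\emptyset$.
\end{lemma}

\begin{proof}
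The extender $F\hook\delta$ belongs to $W$ and is total on $W$. It is countably complete in $W$, because countable sequences from $\delta$ in $W$ lie in $J^E_\delta$, and hence in the target of $\pi$. By hypothesis its ultrapower map sends $\mu$ to $\delta$, and the ultrapower contains $J^E_\delta=V_\delta^W$. For the last sentence, an extender indexed at $\beta$ sends its critical point to the largest cardinal of $J^E_\beta$.
\end{proof}

\subsection{Cofinal embeddings between levels}
For a cardinal $\delta$ of $W$ and $\delta<\beta<\delta^{+W}$, let $N_\beta$ be the first level of $W$ of height at least $\beta$ that projects to $\delta$. Unless marked otherwise, cofinalities are computed in $V$.

The case division in the next proof, and the analysis of $N_\beta$ through smaller collapsing levels in the pluripotent case, follow the ideas of \cite{SZ}.

\begin{proposition}\label{prop:key}
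Let $W$ be a weakly iterable premouse which satisfies $\mathsf{ZFC}$ and has no superstrong cardinal. Suppose that $\kappa^{+W}=\kappa^+$ and that $\delta>\kappa$ is inaccessible in $W$. Let
$$i:J^E_{\kappa^+}\to J^E_\gamma$$
be cofinal and elementary, with critical point $\kappa$ and $i(\kappa)=\delta$. Suppose also that $i$ is continuous at ordinals of cofinality $\omega$ and $\omega_1$. Then $\gamma=\delta^{+W}$.
\end{proposition}

\begin{proof}
The structure $J^E_\gamma$ satisfies $\mathsf{ZFC}^-$ and has largest cardinal $\delta$, so $\gamma\leq\delta^{+W}$. Assume that $\gamma<\delta^{+W}$ and let $Q=N_\gamma$. By Lemma~\ref{lem:ss}, $E_\gamma=\emptyset$, so $\gamma=\delta^{+Q}\in Q$. Fix $n$ with $\rho^{n+1}_Q=\delta<\rho^n_Q$. Note that $\cf(\gamma)=\kappa^+$ and that $i(N_\xi)=N_{i(\xi)}$ for $\kappa<\xi<\kappa^+$.

\medskip
\noindent\underline{Case 1}: $Q$ is not pluripotent. Fix $\zeta<\kappa^+$. Take a countable elementary submodel $\mathcal X$ of a large $H_\chi$ containing $i$, $Q$ and $\zeta$. Put $\xi=\sup(\mathcal X\cap\kappa^+)$ and $\beta=\sup(\mathcal X\cap\gamma)$. Since $i$ is cofinal and continuous at $\xi$, we have $\beta=i(\xi)$.

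Apply Fact~\ref{fact:interp} to $\mathcal X\cap Q$ to obtain a premouse $P$ and $\sigma:P\to Q$. The $n$-th reduct of $P$ is the collapse of the $\Sigma_1$-hull of $\delta$ and the parameter in an initial segment of the $n$-th reduct of $Q$. Hence $P\in W$, so $P$ does not project below $\delta$, and $\rho^{n+1}_P=\delta$. The images under $\tilde\sigma$ of the solidity witnesses of $\bar Q$ are generalized witnesses in $P$. Therefore $\tilde\sigma(p_{\bar Q})=p_P$, the premouse $P$ is sound, and $\sigma(p_P)=p_Q$. Since $E_\beta=\emptyset$ by Lemma~\ref{lem:ss}, Fact~\ref{fact:cond} yields
$$P=N_\beta=i(N_\xi).$$

It follows that $\rho^{n+1}_{N_\xi}=\kappa$, so $\zeta=\tilde h^{n+1}_{N_\xi}(a,p_{N_\xi})$ for some $a\in\kappa^{<\omega}$. Apply $i$ and then $\sigma$. The latter preserves $\Sigma_1^{(n)}$ statements upward and fixes $i(\zeta)<\beta$. We get
$$i(\zeta)=\tilde h^{n+1}_Q(a,p_Q).$$
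As $\zeta$ was arbitrary, $i``\kappa^+\subseteq\Hull^{n+1}_Q(\kappa\cup p_Q)$. This is impossible, since the hull has size $\kappa$.

\medskip
\noindent\underline{Case 2}: $Q$ is pluripotent. Write $Q=(J^E_\nu,F)$. Let $\mu<\delta$ be the critical point of $F$ and let $\tau=\mu^{+W}$. Let $\pi:J^E_\tau\to J^E_\nu$ be the ultrapower map, which is cofinal and elementary, and put $\lambda=\pi(\mu)$. This is the largest cardinal of $J^E_\nu$, and $\lambda\neq\delta$ by Lemma~\ref{lem:ss}. As $\lambda$ is a limit cardinal there, $\delta<\gamma<\lambda$. We shall show that
\begin{equation}\label{eq:goal}
\pi(f)(a)<\delta\quad\text{for all }a<\delta\text{ and all }f:\mu\to\mu\text{ in }W,
\end{equation}
which contradicts Lemma~\ref{lem:ss}.

For $q<\lambda$ and $\vartheta\leq\tau$ put
$$Y_\vartheta=\{\pi(f)(a,q)\mid f\in J^E_\vartheta,\ \dom(f)=\mu\times\mu,\ a<\delta\}.$$
Fix $q$ so that $Y_\tau$ contains $p_Q$ and the constants of the language of $Q$. By {\L}o\'s's theorem $Y_\tau\prec J^E_\nu$. Also $\delta\subseteq Y_\tau$, so $J^E_\tau\subseteq Y_\tau$.

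For $\mu<\vartheta<\tau$, the fragment $F\cap J^E_{\pi(\vartheta)}$ is computed from $e$ and $\pi(e)$, where $e\in J^E_\tau$ maps $\mu$ onto $P(\mu)\cap J^E_\vartheta$. So $Y_\tau$ contains all these fragments, and is therefore $\Sigma_1$-elementary in $Q$. Since $Q$ is sound and $\rho^1_Q=\delta$, we conclude that $Y_\tau=J^E_\nu$.

Let $D$ be the club of $\vartheta\in(\mu,\tau)$ such that $J^E_\vartheta\prec J^E_\tau$ and $\delta\in Y_\vartheta$. For $\vartheta\in D$ we have $Y_\vartheta\prec J^E_\nu$, and $Y_\vartheta$ is an element of $J^E_\nu$ of size $\delta$ there. So $\beta_\vartheta=Y_\vartheta\cap\gamma$ is an ordinal below $\gamma$. The map $\vartheta\mapsto\beta_\vartheta$ is nondecreasing, continuous and cofinal in $\gamma$. Hence $\cf(\tau)=\kappa^+$, and in particular
$$\kappa\leq\mu.$$

Interleave this map with $i$ along a sequence of length $\omega$ or $\omega_1$, whichever differs from $\cf(\mu)$. This produces arbitrarily large $\vartheta\in D$ such that
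\begin{equation}\label{eq:choice}
\cf(\vartheta)\neq\cf(\mu)\qquad\text{and}\qquad\beta_\vartheta=i(\xi)\text{ for some }\xi<\kappa^+.
\end{equation}
It suffices to prove \eqref{eq:goal} for $f\in J^E_\vartheta$, where $\vartheta$ is of this kind.

Fix such $\vartheta$ and $\xi$, and write $\beta=\beta_\vartheta$. By Lemma~\ref{lem:ss}, $E_\vartheta=E_\beta=\emptyset$. Let $N=N_\vartheta$, and fix $m$ with $\rho^{m+1}_N=\mu<\rho^m_N$. Then $R=\pi(N)$ is a level of $W$ with $\rho_R^{m+1}=\lambda$. Put
$$r=p_R=\pi(p_N)\qquad\text{and}\qquad H=\Hull^{m+1}_R(\delta\cup\{q\}\cup r).$$
By the soundness of $N$ we have $\pi``N=\Hull^{m+1}_R(\mu\cup r)\subseteq H$. Consequently $Y_\vartheta\subseteq H$.

\begin{claim}\label{cl:hull}
$H\cap\gamma=\beta$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $u$ be the partial function from $\mu^{<\omega}$ onto $\vartheta$ obtained by restricting $a\mapsto\tilde h^{m+1}_N(a,p_N)$ to values below $\vartheta$. It is $\Sigma_1$ over the $m$-th reduct of $N$. For $\zeta<\rho^m_N$, let $u_\zeta$ be the part of $u$ witnessed by stage $\zeta$ of the reduct. By amenability $u_\zeta\in N$, so its range is bounded in $\vartheta=\mu^{+N}$. Thus $\cf(\rho^m_N)=\cf(\vartheta)$. Since $N$ has size $\mu$ in $W$, \eqref{eq:choice} now gives $\cf^W(\rho^m_N)<\mu$.

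Let $v$ and $v_\zeta$ be the parts of $u$ and $u_\zeta$ with values below $\mu$. Each $v_\zeta$ belongs to $J^E_\vartheta$ by acceptability. In $J^E_\tau$, the function $v$ is the union of fewer than $\mu$ of the $v_\zeta$, so $\pi(v)=\bigcup_\zeta\pi(v_\zeta)$. Every element of $H\cap\lambda$ is a value of $\pi(v)$ at a tuple from $\delta\cup\{q\}$. It is therefore a value of some $\pi(v_\zeta)$ at that tuple, and so lies in $Y_\vartheta$. Hence $H\cap\gamma=Y_\vartheta\cap\gamma=\beta$.
\end{proof}

\begin{claim}\label{cl:core}
There is a $\Sigma_1^{(m)}$-preserving map $\sigma:N_\beta\to R$ which is the identity below $\delta$ and sends a top segment $\bar r$ of $p_{N_\beta}$ to $r$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $P$ be the transitive collapse of $H$, and let $\hat q$ and $\hat r$ be the collapses of $q$ and $r$. The uncollapsing map is $\Sigma^{(m)}_1$-preserving, and $P$ is a premouse of the same type as $R$. (If $m=0$, then $R$ is not of type C, since otherwise the top extender of $N$ would be $E_\vartheta$.) As $P\in W$ and $P$ is generated by $\delta\cup\{\hat q\}\cup\hat r$, we have $\rho^{m+1}_P=\delta$, and $P$ projects no further. By Claim~\ref{cl:hull}, $\delta^{+P}=\beta$.

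The solidity witnesses for $r$ lie in $\pi``N\subseteq H$, so their collapses are generalized witnesses for $\hat r$ in $P$. The set $\hat r\cup\{\hat q\}$ generates $P$ over $\delta$, and $\hat q$ lies below every element of $\hat r$. It follows that $\hat r$ is a top segment of $p_P$.

By Fact~\ref{fact:cond}, $P$ is solid and $p_P$ is universal. Hence its core $\bar P$ is sound, projects to $\delta$, and satisfies $\delta^{+\bar P}=\beta$. The core map sends $p_{\bar P}$ to $p_P$. Let $\sigma:\bar P\to R$ be the core map followed by the uncollapsing map. The range of $\sigma$ contains $\lambda$ and omits $\beta$, so $\sigma$ has a critical point in $[\delta,\beta]$. If $\sigma$ fixes $\delta$, it fixes every ordinal below $\delta^{+\bar P}$. Thus the critical point is $\delta$ or $\beta$, and neither indexes an extender. By Fact~\ref{fact:cond}, $\bar P$ is a level of $R$. Therefore $\bar P=N_\beta$.
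\end{proof}

We can now finish. Since $N_\beta=i(N_\xi)$, the top segment $\bar r$ equals $i(r_0)$ for a top segment $r_0$ of $p_{N_\xi}$. The map $\sigma$ sends $\Hull^{m+1}_{N_\beta}(\delta\cup\bar r)$ onto $\Hull^{m+1}_R(\delta\cup r)$, which contains $\lambda$. So the former hull has a least ordinal $\zeta\geq\delta$.

By the elementarity of $i$, this $\zeta$ is the image of the least ordinal $\geq\kappa$ in $\Hull^{m+1}_{N_\xi}(\kappa\cup r_0)$. As $i$ is the identity below $\kappa$, it follows that
$$\zeta\in\Hull^{m+1}_{N_\beta}(\kappa\cup\bar r).$$
Apply $\sigma$ and recall that $\kappa\leq\mu$. We find that the least ordinal $\geq\delta$ in $\Hull^{m+1}_R(\delta\cup r)$ belongs to $\Hull^{m+1}_R(\mu\cup r)=\pi``N$. But $\pi``N$ contains no ordinal in $[\mu,\lambda)$. Hence
$$\Hull^{m+1}_R(\delta\cup r)\cap\lambda=\delta.$$
For $a<\delta$ and $f:\mu\to\mu$ in $J^E_\vartheta$, the ordinal $\pi(f)(a)$ belongs to the left-hand side. This proves \eqref{eq:goal}.
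\end{proof}

\subsection{Slaloms of arbitrary width at a measurable}

\begin{theorem}\label{thm:superstrong}
Let $U$ be a normal measure on $\kappa$, and suppose that $\mfb_h(\mathrm p{\in^*})>\kappa^+$ for some width $h$. Let $W$ be a weakly iterable premouse of height $\kappa$ with $\{\alpha<\kappa\mid\alpha^{+W}=\alpha^+\}\in U$. Then $W$ has a superstrong cardinal.
\end{theorem}

\begin{proof}
Suppose not. Let $j:V\to M$ be the ultrapower by $U$, let $W'=j(W)$, and let $E$ be the extender sequence of $W'$. Then $W'$ satisfies $\mathsf{ZFC}$ and has no superstrong cardinal.

Since $M$ is closed under $\omega$-sequences, a countable structure that embeds elementarily into $j(N)$ also embeds elementarily into $N$. So $W'$ is weakly iterable in $V$, and so is $j(N)$ for every level $N$ of $W'$.

The set $Z$ of inaccessible $\alpha<\kappa$ with $\alpha^{+W}=\alpha^+$ belongs to $U$. Hence $\kappa^{+W'}=\kappa^{+M}=\kappa^+$. Let $S=J^E_{\kappa^+}$. For $\kappa\leq\xi<\kappa^+$ choose a surjection $e_\xi:\kappa\to\xi$ in $S$, and put
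$$f_\xi(\alpha)=\otp(e_\xi``\alpha).$$

As $|S|=\kappa^+<\mfb_\kappa$, Fact~\ref{fact:basic} gives a club $C$ such that, for each $f:\kappa\to\kappa$ in $S$, a tail of $C$ consists of closure points of $f$. Let $d(\alpha)$ be the least element of $C\cap Z$ above both $\alpha$ and $h(\alpha)$. By hypothesis there is a partial $h$-slalom $\varphi$ with
$$f_\xi\circ d\in^*\varphi\qquad\text{for all }\kappa\leq\xi<\kappa^+.$$
Choose $\eta\in j(\dom(\varphi))\setminus\kappa$ and put $\delta=j(d)(\eta)$. By elementarity:
\begin{enumerate}
\item $\delta>\kappa$ is inaccessible in $M$, and $\delta^{+W'}=\delta^{+M}$.
\item $\delta$ is closed under $j(f)$ for every $f:\kappa\to\kappa$ in $S$.
\item The set $j(\varphi)(\eta)$ has size less than $\delta$ in $M$, and it contains $j(f_\xi)(\delta)$ for every $\xi$.
\end{enumerate}

Let
$$X=\{j(f)(a)\mid f\in S,\ \dom(f)=\kappa,\ a<\delta\}.$$
By {\L}o\'s's theorem $X\prec j(S)$, and by (2) we have $X\cap j(\kappa)=\delta$. Let $k:S'\to j(S)$ invert the transitive collapse of $X$, and put $i=k^{-1}\circ j\hook S$. Then $i:S\to S'$ is cofinal and elementary, with critical point $\kappa$ and $i(\kappa)=\delta$. Like $j$, it is continuous at ordinals of cofinality less than $\kappa$.

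Let $N$ be a level of $S$ of height above $\kappa$ that projects to $\kappa$. Then $i(N)$ is sound and projects to $\delta$, and $k$ embeds it elementarily into $j(N)$ with critical point $\delta$. The premouse $j(N)$ extends $W'$, and the cardinal $\delta$ indexes no extender. By Fact~\ref{fact:cond}, $i(N)$ is a level of $j(N)$. Its height is below $j(\kappa)$, so it is a level of $W'$. Such $N$ are cofinal in $S$, and hence
$$S'=J^E_\gamma,\qquad\text{where }\gamma=\sup i``\kappa^+.$$
Proposition~\ref{prop:key} and (1) now give $\gamma=\delta^{+W'}=\delta^{+M}$.

On the other hand, $X\cap j(\xi)=j(e_\xi)``\delta$ for $\kappa\leq\xi<\kappa^+$, because $j(e_\xi)\in X$ and $X\cap j(\kappa)=\delta$. Therefore
$$i(\xi)=\otp(j(e_\xi)``\delta)=j(f_\xi)(\delta)\in j(\varphi)(\eta).$$
By (3), $j(\varphi)(\eta)\cap\gamma$ is a cofinal subset of $\gamma=\delta^{+M}$ that belongs to $M$ and has size less than $\delta$ there. This is a contradiction.
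\end{proof}

\begin{theorem}\label{thm:main}
Assume that there is no inner model with a proper class of strong cardinals and a proper class of Woodin cardinals. If $\kappa$ is measurable, then
$$\mfb_h(\in^*)=\mfb_h(\in^{cl})=\mfb_h(\mathrm p{\in^*})=\kappa^+$$
for every width $h$.
\end{theorem}

\begin{proof}
By Fact~\ref{fact:basic} it is enough to rule out $\mfb_h(\mathrm p{\in^*})>\kappa^+$. If this inequality held, then by Theorem~\ref{thm:superstrong} the premouse $W$ of Fact~\ref{fact:Kc} would have a superstrong cardinal $\mu$. In $W$, the cardinal $\mu$ is measurable, and $V_\mu$ has a proper class of strong cardinals and a proper class of Woodin cardinals.

Since $W$ is a transitive model of $\mathsf{ZFC}$ containing $\omega_1$, a normal measure of $W$ on $\mu$ can be iterated through the ordinals. The union of the images of $V_\mu^W$ is an inner model of the kind we excluded.
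\end{proof}

\begin{corollary}\label{cor:conj}
The existence of a measurable cardinal $\kappa$ with $\mfb_{\id^+}(\in^*)>\kappa^+$ implies the consistency of $\mathsf{ZFC}$ with a Woodin cardinal. In particular, its consistency strength is strictly greater than that of a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$.
\end{corollary}

\begin{proof}
Cut the inner model provided by Theorem~\ref{thm:main} at its second Woodin cardinal. The result is a set model of $\mathsf{ZFC}$ with a Woodin cardinal, and below a Woodin cardinal there are cardinals $\alpha$ with $o(\alpha)=\alpha^{++}$.
\end{proof}

\begin{remark}
Some anti-large cardinal hypothesis is needed in Theorem~\ref{thm:main}, by \cite[\S4.2]{BS}. There is no dual theorem for the dominating numbers. Friedman and Thompson \cite{FT} force $2^\kappa=\kappa^{++}$ at a measurable from a $(\kappa+2)$-strong cardinal, using products of Sacks forcing. The generalized Sacks property from \cite{BBFM} gives $\mfd_{\id^{++}}(\in^*)=\kappa^+$ in their model.
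\end{remark}

The construction in \cite{BS} of a measurable cardinal with $\mfb_{\id^+}(\in^*)>\kappa^+$ lifts a supercompactness embedding. Theorem~\ref{thm:superstrong} suggests that a superstrong cardinal is necessary, and the range in between remains open.

\begin{question}\label{q:strength}
Can a measurable cardinal $\kappa$ with $\mfb_{\id^+}(\in^*)>\kappa^+$ be forced from a subcompact cardinal, or from a $1$-extendible cardinal?
\end{question}

\begin{thebibliography}{99}

\bibitem{ANS} A. Andretta, I. Neeman and J. Steel, \emph{The domestic levels of $K^c$ are iterable}, Israel J. Math. \textbf{125} (2001), 157--201.

\bibitem{Ba} T. Bartoszy\'nski, \emph{Combinatorial aspects of measure and category}, Fund. Math. \textbf{127} (1987), 225--239.

\bibitem{BS} T. Benhamou and C. B. Switzer, \emph{Eventual capture on a measurable cardinal}, arXiv:2511.07411 (2025).

\bibitem{BBFM} J. Brendle, A. Brooke-Taylor, S.-D. Friedman and D. C. Montoya, \emph{Cicho\'n's diagram for uncountable cardinals}, Israel J. Math. \textbf{225} (2018), 959--1010.

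\bibitem{Cu} J. Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{CS} J. Cummings and S. Shelah, \emph{Cardinal invariants above the continuum}, Ann. Pure Appl. Logic \textbf{75} (1995), 251--268.

\bibitem{FT} S.-D. Friedman and K. Thompson, \emph{Perfect trees and elementary embeddings}, J. Symbolic Logic \textbf{73} (2008), 906--918.

\bibitem{JK} R. Jensen and K. Kunen, \emph{Some combinatorial properties of $L$ and $V$}, manuscript, 1969.

\bibitem{JSSS} R. Jensen, E. Schimmerling, R. Schindler and J. Steel, \emph{Stacking mice}, J. Symbolic Logic \textbf{74} (2009), 315--335.

\bibitem{Ku} K. Kunen, \emph{Saturated ideals}, J. Symbolic Logic \textbf{43} (1978), 65--76.

\bibitem{La} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

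\bibitem{RS} D. Raghavan and S. Shelah, \emph{Two inequalities between cardinal invariants}, Fund. Math. \textbf{237} (2017), 187--200.

\bibitem{Ro} A. Ros{\l}anowski, \emph{A case for clubs}, arXiv:2607.23923 (2026).

\bibitem{SZ} E. Schimmerling and M. Zeman, \emph{Characterization of $\square_\kappa$ in core models}, J. Math. Log. \textbf{4} (2004), 1--72.

\bibitem{St} J. Steel, \emph{The Core Model Iterability Problem}, Lecture Notes in Logic 8, Springer, 1996.

\bibitem{vdV} T. van der Vlugt, \emph{Separating many localisation cardinals on the generalised Baire space}, arXiv:2203.03256 (2022).

\bibitem{Ze} M. Zeman, \emph{Inner Models and Large Cardinals}, de Gruyter, 2002.

\end{thebibliography}

\end{document}
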